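\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}

\begin{document}

\title{Exotic ends and nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ends of complete nonpositively curved manifolds whose cross-section has
the fundamental group of a closed infranil or higher rank locally symmetric
manifold $M$. When the universal cover of $M$ is an irreducible symmetric space
of higher rank, a cross-section of dimension $\dim M$ is diffeomorphic to $M$.
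The analogue for tori is false: the connected sum of a torus with any exotic
sphere of dimension at least seven is the cross-section of a negatively curved
cusp of finite volume. We also treat cross-sections of all other dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are smooth and $K$ denotes the sectional curvature of a
Riemannian metric. We call $\p N$ \emph{incompressible} if its inclusion into $N$
is injective on all homotopy groups. A \emph{model} is a closed connected manifold
of positive dimension which is infranil, or is the quotient of a symmetric space
of noncompact type and rank $\ge 2$ by an irreducible lattice. A model of the
second kind is \emph{simple} if the symmetric space itself is irreducible.
Our first result is the following.

\begin{thm}\label{thm: main}
Let $M$ be a model of dimension $m$. Let $N$ be a connected $n$-manifold whose
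boundary is compact and connected, with $\pi_1(\p N)\cong\pi_1(M)$, and let $g$ be
a complete metric of $K\le 0$ on $\Int N$. Set $q=n-m$.
\begin{enumerate}
\item Either $q=1$ and $\p N$ is homotopy equivalent to $M$, or $q\ge 3$. In the
second case $N$ is compact and homotopy equivalent to $M$, and the homotopy fiber
of $\p N\to N$ is $S^{q-1}$.
\item If $q=1$, then $\p N$ is incompressible unless $\pi_1(M)$ is an extension
\[
1\to\Z\to\pi_1(M)\to H\to 1
\]
in which $H$ is torsion-free, and either $H$ is virtually abelian or the extension
splits. For every such $M$ there is an example with $q=1$ and compressible boundary.
\item Suppose that $M$ is simple.
\begin{enumerate}
\item[(3a)] If $q=1$, then $\p N$ is diffeomorphic to $M$.
\item[(3b)] If $q\ge 3$, then the homotopy equivalence $M\to N$ is homotopic to an
immersion. Hence $N$ is tangentially homotopy equivalent to a linear $D^q$ bundle
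over $M$.
\item[(3c)] If $q\ge 3$ and the curvature of $g$ is bounded below, then $N$ is
diffeomorphic to a linear $D^q$ bundle over $M$.
\end{enumerate}
\end{enumerate}
\end{thm}

This extends the main theorem of Belegradek and Nguyen Phan~\cite[Theorem 1.1]{BN}.
Under the same standing hypotheses they showed that for $q\ge 3$ the boundary is
$\pi_1$-injective and is the total space of a spherical fibration over $M$. They
also proved incompressibility if the end has finite volume, or if $q=1$ and
$\pi_1(M)$ has no proper torsion-free quotients. Parts (1) and (2) cover all $q$
and replace the last hypothesis by the optimal one. Part (3) concerns the smooth
structure. For instance, if the end has finite volume, then $q=1$ by~\cite{BN}, so
for simple $M$ its cross-section is diffeomorphic to $M$.

The manifolds in (3a) and (3c) all occur: take $M\times[0,1)$, or Anderson's metrics
on vector bundles~\cite{And}. One is led to expect that for every model, $\p N$ is
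diffeomorphic to $M$ or to a linear sphere bundle over $M$. Our second result
disproves this for both of the remaining kinds of models.

\begin{thm}\label{thm: exotic}\
\begin{enumerate}
\item Let $\Sigma$ be any homotopy sphere of dimension $m\ge 7$, and let
$B=T^m\#\Sigma$. Then $\R\times B$ admits a complete metric of $K\le -1$ in which
one end has finite volume.
\item The same holds for a manifold $B$ that is homeomorphic, but not diffeomorphic,
to a model covered by the product $\mathbf H^9\times\mathbf H^9$ of real hyperbolic
spaces.
\item Let $m$ be divisible by $4$ and let $4\le q<m/2$. There is a compact
$(m+q)$-manifold $N$ with connected boundary and $\pi_1(\p N)\cong\Z^m$ such that
$\Int N$ admits a complete metric of $K<0$, and the rational Pontryagin class
$p_{m/4}(\p N)$ is nonzero. In particular, $\p N$ is not homeomorphic to a linear
sphere bundle over $T^m$, and no homotopy equivalence $T^m\to N$ is an immersion.
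\end{enumerate}
\end{thm}

Recall that $T^m\#\Sigma$ is not diffeomorphic to $T^m$ when $\Sigma$ is
exotic~\cite[\S 15A]{Wal}. The closest earlier results are these.
\begin{itemize}
\item By Gromov's rigidity theorem~\cite{BGS}, a closed manifold of $K\le 0$ that is
homotopy equivalent to a simple model is homothetic to it. In (3a) the boundary is not
assumed to have $K\le 0$, and $\Int N$ need not contain a totally geodesic copy of $M$.
\item Belegradek~\cite{Bel} proved that a complete open manifold of $K\le 0$ homotopy
equivalent to $M$ is a vector bundle over $M$ in the metastable range $q>m/2+1$, $n>4$.
By Theorem~\ref{thm: exotic}(3) this range is close to optimal for tori.
In~\cite{BN} the spherical fibration is shown to be linear under conditions that rule
out an invariant horoball, such as the absence of a section. The new case in
Theorem~\ref{thm: main}(3) is the one in which there is an invariant horoball.
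\item Belegradek and Kapovitch~\cite{BK} proved that in \emph{pinched} negative
curvature a manifold with virtually nilpotent fundamental group is a flat vector bundle
over an infranilmanifold. Theorem~\ref{thm: exotic}(1) shows that the hypothesis
$K\le -1$ alone does not suffice.
\end{itemize}

The smooth classification remains incomplete. We do not know whether the lower
curvature bound in (3c) can be dropped, whether (3a) holds for all models without rank
one factors, or whether every homotopy torus is the cross-section of a cusp.

Parts (1) and (2) of Theorem~\ref{thm: main} are proved in Section~\ref{sec: homotopy},
and part (3) in Section~\ref{sec: rank}. Section~\ref{sec: shrink} contains a curvature
estimate. In Section~\ref{sec: exotic} we derive Theorem~\ref{thm: exotic} from that
estimate and from Theorem~\ref{thm: tori}, our main construction, which is carried out
in Section~\ref{sec: proof}.

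\section{Homotopy type of the boundary}\label{sec: homotopy}

In the setting of Theorem~\ref{thm: main} let $B=\p N$ and $\G=\pi_1(B)$, and let $H$
be the image of $\G$ in $\pi_1(N)$. Let $\widetilde B$ be the cover of $B$ with deck
group $H$, let $X$ be the universal cover of $\Int N$, and set $V=X/H$. A collar
$E\cong B\times[0,\infty)$ in $\Int N$ lifts to a closed neighborhood of an end of $V$.

The group $H$ is a torsion-free quotient of $\G$. So either $H$ is virtually nilpotent
(possibly trivial), or $H=\G$ by the Margulis normal subgroup theorem. In both cases $H$
is the fundamental group of a closed aspherical manifold. Let $k$ be its dimension.
Since $V$ is open, $k\le n-1$.

\begin{thm}\label{thm: fiber}
If $k=n-1$, then $\widetilde B$ is contractible. If $k\le n-2$, then $N$ is compact,
$H=\pi_1(N)$, and $\widetilde B$ is homotopy equivalent to $S^{n-k-1}$.
\end{thm}

\begin{proof}
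If $k\le n-2$, then $H^1_c(V;\Z_2)\cong H_{n-1}(V;\Z_2)=0$, so $V$ has one end and
$V-E$ is relatively compact. Hence the collar has only one lift to $V$, the covering
$V\to\Int N$ is trivial, and $N$ is compact.

For any $k$, consider the exact sequence relating the homology of $V$, its locally
finite homology and its homology at infinity~\cite{HR}, with coefficients in $\Z H$.
Since $X$ is contractible, it gives for $j\ge 1$
\[
H^\infty_j(V;\Z H)\cong H^{lf}_{j+1}(V;\Z H)\cong H^{n-j-1}(H;\Z H).
\]
The last group is $\Z$ for $j=n-k-1$ and zero otherwise. The group $H_j(\widetilde B)$
is a summand of the first one, and is all of it if $V$ has one end. So $\widetilde B$ has
the asserted homology. This completes the proof if $H=\G$.

Let $H$ be virtually nilpotent. Then $H$ acts cocompactly on a flat in $X$ or preserves
a Busemann function~\cite[\S 1]{Bel}. Accordingly, $V$ is a vector bundle over a closed
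flat manifold, or $V=\R\times W$ with $W$ aspherical. We claim that $E$ contains a
neighborhood $U$ of the same end whose preimage $\widetilde U\subset X$ is homotopy
equivalent to a suspension. This is clear for vector bundles and for closed $W$. If $W$
is open, take $U=V-[-a,a]\times C$, where $a$ and the compact set $C$ are large. Then
$\widetilde U$ is the union of two contractible open sets whose intersection is
$\R\times O$, where $O$ is the preimage of $W-C$ in the universal cover of $W$.

As $U$ contains a smaller collar, $\widetilde B$ is a homotopy retract of $\widetilde U$.
So $\pi_1(\widetilde B)$ is free. Its abelianization shows that it is trivial if
$k\ne n-2$, and then we are done.

If $k=n-2$, then $\pi_1(\widetilde B)=\Z$. Let $\mathbb F$ be a field and
$\Lambda=\mathbb F[\Z]$. For $j\ge 2$ the $j$th homology of a suspension with local
coefficients $\Lambda$ is a free $\Lambda$-module, by the Mayer--Vietoris sequence. Hence
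$H_j(\widetilde B;\Lambda)$ is free. By the Wang sequence its coinvariants inject into
$H_j(\widetilde B;\mathbb F)=0$, so it vanishes. As $\mathbb F$ is arbitrary, the universal
cover of $\widetilde B$ is contractible.
\end{proof}

\begin{cor}\label{cor: homotopy}
Parts \textup{(1)} and \textup{(2)} of Theorem~\textup{\ref{thm: main}} hold.
\end{cor}

\begin{proof}
If $k\le n-3$, then $H=\G$ and $q=n-k\ge 3$. If $k\ge n-2$, then $B$ is aspherical, so
it is homotopy equivalent to $M$ and $q=1$. For $k=n-1$ it is incompressible. For
$k=n-2$ the kernel of $\G\to H$ is $\Z$, so $H$ is virtually nilpotent. If $H$ is not
virtually abelian, then $V=\R\times W$ with $W$ open, and the inclusion
$\{a+1\}\times W\subset E$ splits $\G\to H$.

Conversely, consider an extension as in (2). If $H$ is virtually abelian, it is realized
by a linear circle bundle over a closed flat manifold, and the associated plane bundle has
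a complete metric of $K\le 0$ by~\cite{And}. If the extension splits, it is realized by
the circle bundle of $\R\oplus L$, where $L$ is a line bundle over an infranilmanifold.
The total space of $\R\oplus L$ has a complete metric of $K<0$ by~\cite{BK}. In both cases
let $N$ be the disk bundle.
\end{proof}

\section{Ends with higher rank fundamental groups}\label{sec: rank}

In this section $M=Y/\G$ is a simple model of dimension $m$, and $\G$ acts freely,
properly and isometrically on a Hadamard manifold $X$. Nothing is assumed about the ends
of $V=X/\G$.

\begin{thm}\label{thm: rank}\
\begin{enumerate}
\item The homotopy equivalence $M\to V$ is homotopic to an immersion.
\item If $\dim V=m+1$, then $V$ is diffeomorphic to a line bundle over $M$.
\item If the curvature of $V$ is bounded below, then the homotopy equivalence $M\to V$ is
homotopic to an embedding.
\end{enumerate}
\end{thm}

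\begin{cor}\label{cor: rank}
Part \textup{(3)} of Theorem~\textup{\ref{thm: main}} holds.
\end{cor}

\begin{proof}
By Section~\ref{sec: homotopy} we have $H=\G$. Note that $m\ge 5$, and that the
Whitehead group of $\G$ vanishes~\cite{FJ93}. Let $q=1$. Then $V$ is a line bundle over
$M$, which is trivial because $E\to V$ is $\pi_1$-surjective. The end has collars over
both $B$ and $M$, so these are h-cobordant and hence diffeomorphic.

Let $q\ge 3$. Then $V=\Int N$, which gives (3b). In (3c), remove from $N$ an open tubular
neighborhood of the embedded copy of $M$. Since $q\ge 3$ and $\pi_1(\p N)\to\pi_1(N)$ is an
isomorphism, the result is an h-cobordism by excision and duality. It is therefore a
product.
\end{proof}

For a smooth equivariant map $u\colon Y\to X$ let $\tau(u)=\tr\nabla du$ and
$\mathcal E(u)=\|du\|^2$, where $\|\cdot\|$ is the $L^2$ norm for the normalized volume of
$M$. Mok, Siu and Yeung~\cite{MSY} found a parallel quadratic form on symmetric
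$2$-tensors, positive definite on the traceless ones, whose value on $\nabla du$ has
nonpositive integral for every such $u$; see also~\cite[\S 5]{Duc}. Splitting off the
trace gives
\begin{equation}\label{eq: MSY}
\|\nabla du\|\le C\,\|\tau(u)\|.
\end{equation}
The harmonic map heat flow $u_t$ exists for all time and satisfies~\cite{ES}
\begin{equation}\label{eq: flow}
\tfrac{d}{dt}\mathcal E(u_t)=-2\|\tau(u_t)\|^2,\qquad
\sup|du_{t+1}|^2\le C\,\mathcal E(u_t).
\end{equation}
In both formulas $C$ depends only on $M$.

Let $X_i$ be rescaled copies of $X$. A sequence of equivariant maps $u_i\colon Y\to X_i$
is \emph{asymptotically isometric} if it is uniformly Lipschitz and
$d(u_ix,u_iy)\to d(x,y)$ for all $x,y$. The convergence is then uniform where $d(x,y)$ is
bounded. The next lemma combines the rescaling argument of~\cite{Gro} with the use of
\eqref{eq: MSY} along the heat flow, as in~\cite{FH}.

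\begin{lem}\label{lem: asym}
There exists an asymptotically isometric sequence. If $\inf\mathcal E=m$, then every
uniformly Lipschitz sequence of smooth equivariant maps $u_i\colon Y\to X$ with
$\mathcal E(u_i)\to m$ is asymptotically isometric.
\end{lem}

\begin{proof}
We first show that a uniformly Lipschitz sequence with $\mathcal E(u_i)\to m$ and
$\|\tau(u_i)\|\to 0$ is asymptotically isometric. By \eqref{eq: MSY} the covariant
derivatives of the pullback metrics tend to zero in $L^2$. So these metrics subconverge in
$L^2$ to a parallel tensor. By irreducibility and the normalization, it is the metric
of $Y$.

Let $c$ be a unit speed geodesic and $\alpha=u_i\circ c$. Convexity of the distance in
$X_i$ gives $\frac{d^2}{ds^2}d(\alpha(0),\alpha(s))\ge-|\nabla_s\alpha'|$. Together with
the upper bound by the length of $\alpha$ this yields
\[
\big|\,d(\alpha(0),\alpha(L))-L|\alpha'(0)|\,\big|\le L\int_0^L|\nabla du_i|(c(s))\,ds.
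\]
Integrating over the unit tangent bundle of $M$ shows that $d(\alpha(0),\alpha(L))\to L$
in $L^1$. By equicontinuity the convergence is uniform.

Now run the heat flow from any map. Suppose that
$\mathcal E(u_{t+2})\le\theta\,\mathcal E(u_t)$ for some $\theta<1$ and all large $t$. By
\eqref{eq: flow} the flow has finite length in $L^2$ and its Lipschitz constants tend to
zero. Then $\G$ fixes a point of $X$, which is absurd. So
$\mathcal E(u_{s_i+2})/\mathcal E(u_{s_i})\to 1$ for some sequence $s_i$. Choose
$t_i\in[s_i+1,s_i+2]$ with $\|\tau(u_{t_i})\|^2=o(\mathcal E(u_{t_i}))$, and rescale $X$ so
that $\mathcal E(u_{t_i})=m$. By \eqref{eq: flow} the first step applies to these maps.

For the second assertion, flow $u_i$ for a suitable time in $[1,2]$ to make
$\|\tau\|\to 0$. This moves $u_i$ by $o(1)$ in $L^2$, and hence uniformly.
\end{proof}

Without a lower curvature bound such maps give no control of derivatives. We replace them
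by centers of mass, in the spirit of~\cite{Kar, BCG}, but constrained to lie in a horoball.

\begin{lem}\label{lem: bary}
Suppose $\G$ preserves a Busemann function, and let $u_i\colon Y\to X_i$ be asymptotically
isometric. For large $i$ there is an equivariant $C^1$ immersion $w_i$ of $Y$ into a
$\G$-invariant horosphere, and $\sup d(w_i,u_i)\to 0$. Given $R$, for all large $i$ we
have $w_i(x)\ne w_i(x')$ whenever $0<d(x,x')\le R$.
\end{lem}

\begin{proof}
Write $\beta$ for the Busemann function, normalized to have unit gradient in $X_i$. It is
convex and $C^2$~\cite{HI}. Let $k(x,y)\ge 0$ be a smooth kernel that depends only on
$d(x,y)$, is positive exactly when $d(x,y)<1$, and has integral $1$ in $y$. Set
\[
F_x(z)=\tfrac12\int_Y k(x,y)\,d^2(z,u_iy)\,dy,\qquad z\in X_i.
\]
Then $\Hess F_x\ge 1$. Let $y^*$ be the reflection of $y$ in $x$, and let $z_y$ be the
midpoint of $u_iy$ and $u_iy^*$. We have
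\[
d^2(z,z_y)\le\tfrac12d^2(z,u_iy)+\tfrac12d^2(z,u_iy^*)-\tfrac14d^2(u_iy,u_iy^*).
\]
Taking $z=u_ix$ gives $d(u_ix,z_y)=o(1)$. Integrating against $k$ then gives
\begin{equation}\label{eq: close}
F_x(z)\le F_x(u_ix)+o(1)\quad\Longrightarrow\quad d(z,u_ix)=o(1).
\end{equation}
It also follows that any limit of the functions $\beta\circ u_i-\min\beta\circ u_i$ is
convex on the closed manifold $M$, and hence constant. So the oscillation of
$\beta\circ u_i$ tends to zero.

By \eqref{eq: close} we can choose $c_i$ such that $\beta\circ u_i-c_i=o(1)$, and
$\beta>c_i$ at the minimum point of every $F_x$. Let $w_i(x)$ be the point where $F_x$ is
smallest on the horoball $\{\beta\le c_i\}$. It lies on the horosphere, it is $o(1)$-close
to $u_ix$ by \eqref{eq: close}, and it satisfies
\begin{equation}\label{eq: lagrange}
\int_Y k(x,y)\log_{w_i(x)}(u_iy)\,dy=\lambda_i(x)\,\nabla\beta,\qquad\lambda_i(x)\ge 0,
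\end{equation}
where $\log_z=\exp_z^{-1}$. Since $\Hess(F_x+\lambda_i(x)\beta)>0$, the implicit function
theorem shows that $w_i$ and $\lambda_i$ are $C^1$.

Suppose that the lemma fails. Along a subsequence, either $dw_i$ kills a unit vector at
some point $x_i$, or $w_i(x_i)=w_i(x_i')$ with $0<d(x_i,x_i')\le R$. In the second case
$d(x_i,x_i')\to 0$. We may assume that $x_i\to x$, and that the unit vectors, or the
directions from $x_i$ to $x'_i$, converge to $e\in T_xY$.

Put $z_i=w_i(x_i)$. Identify $T_{z_i}X_i$ isometrically with a fixed Euclidean space so
that $\nabla\beta$ is a fixed vector $\nu$. Identify $Y$ with $T_xY$ by $\exp_x$. The maps
$\log_{z_i}$ are $1$-Lipschitz, so $\log_{z_i}\circ\,u_i$ subconverges locally uniformly to
a map $v$ with
\[
|v(a)|=|a|,\qquad |v(a)-v(b)|\le d(\exp_xa,\exp_xb).
\]
Taking $b=sa$ with $0<s<1$ gives $v(sa)=sv(a)$. Applying the inequality to $sa$ and $sb$
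and letting $s\to 0$ gives $|v(a)-v(b)|\le|a-b|$. Equivalently,
\begin{equation}\label{eq: gram}
\langle v(a),v(b)\rangle\ge\langle a,b\rangle.
\end{equation}

Convexity of $\beta$ implies $\langle v(a),\nu\rangle\le 0$. Let $\mu=k(x,y)\,dy$. By
\eqref{eq: lagrange}, $\int v\,d\mu$ is a nonnegative multiple of $\nu$. Hence
$\int v\,d\mu=0$, and $v\perp\nu$ on the unit ball. Both sides of \eqref{eq: gram} now
integrate to zero against $\mu\times\mu$, so they agree on the unit ball. Thus $v$ coincides
there with a linear isometric embedding $\iota\colon T_xY\to\nu^\perp$.

Differentiate \eqref{eq: lagrange} at $x_i$, or take its difference quotient at $x_i$ and
$x_i'$, and pass to the limit. We find that $\iota(b)$ is a multiple of $\nu$, where
\[
b=\int_Y\p_ek(x,y)\log_xy\,dy.
\]
Hence $b=0$. But differentiating the identity $\int k(x,y)\log_xy\,dy=0$ gives
\[
\langle b,e\rangle=\int_Y k(x,y)\,\Hess\big(\tfrac12d^2(\cdot,y)\big)(e,e)\,dy\ge 1,
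\]
a contradiction.
\end{proof}

The lower curvature bound is used only to separate distant points.

\begin{lem}\label{lem: far}
Suppose the curvature of $X$ is bounded below. After rescaling $X$ there are an
asymptotically isometric sequence $u_i\colon Y\to X$ and a constant $C$ such that
$d(u_ix,u_iy)\ge d(x,y)-C$ for all $i$, $x$, $y$.
\end{lem}

\begin{proof}
Fix finitely many generators of $\G$. By the Margulis lemma~\cite{BGS} their maximal
displacement on $X$ has a positive lower bound. So $\inf\mathcal E>0$ by \eqref{eq: flow},
and we rescale $X$ to make $\inf\mathcal E=m$. Flowing a minimizing sequence for time $1$
gives, by Lemma~\ref{lem: asym}, an asymptotically isometric sequence $u_i\colon Y\to X$.

Call a complete CAT$(0)$ $\G$-space $X'$ of finite geometric dimension a \emph{reduction}
if
\begin{enumerate}
\item[(a)] there is an equivariant $1$-Lipschitz map $\pi\colon X\to X'$, and
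\item[(b)] for all finite sets $A\subset X'$, $S\subset\G$ and every $\e>0$ there is a map
$a\mapsto\hat a$ from $A$ to $X$ with $|d(\gamma\hat a,\hat b)-d(\gamma a,b)|<\e$ for
$a,b\in A$ and $\gamma\in S$.
\end{enumerate}
The space $X$ is a reduction. Suppose $\G$ fixes a point $\xi$ at infinity of a reduction
$X'$. Since $\G$ has finite abelianization, it preserves the horospheres centered at $\xi$.
The rays to $\xi$, parametrized by the Busemann function, carry the pseudometric
$\lim_{s\to\infty}d(c(s),c'(s))$. The associated complete metric space $X'_\xi$ is
CAT$(0)$~\cite{Lee}, and it satisfies (a) and (b) by construction. In an ultralimit of $X'$
based along one ray, the rays become parallel lines. So $X'_\xi\times\R$ embeds
isometrically in this ultralimit. Ultralimits do not raise the geometric
dimension~\cite[\S 2.1]{CL}, so $\dim X'_\xi<\dim X'$.

Hence some reduction $X'$ has no fixed point at infinity. By (b) it has no fixed point
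either. By~\cite[Proposition 1.8(i)]{CL}, any subset of $X'$ on which the generators have
bounded displacement is bounded. Thus the maps $u'_i=\pi\circ u_i$ are within a fixed
distance $C/2$ of each other. We claim that $d(u'_jx,u'_jy)\to d(x,y)$ as $j\to\infty$.
The lemma follows from the claim, because
\[
d(u_ix,u_iy)\ge d(u_i'x,u_i'y)\ge d(u'_jx,u'_jy)-C.
\]

Apply (b) to the $u_j'$-images of orbit representatives of finer and finer
$\G$-invariant nets in $Y$. This gives measurable equivariant maps $\hat u_j\colon Y\to X$
with $d(\hat u_jx,\hat u_jy)-d(u'_jx,u'_jy)\to 0$, uniformly where $d(x,y)$ is bounded. In
particular $d(\hat u_jx,\hat u_jy)\le d(x,y)+\e_j$ for $d(x,y)\le 1$, where $0<\e_j\to 0$.

Let $k_j$ be a kernel as in Lemma~\ref{lem: bary}, scaled to radius $r_j=\sqrt{\e_j}$. Let
$b_j(x)$ be the center of mass of $\hat u_j$ with weight $k_j(x,\cdot)$. The map $b_j$ is
smooth and uniformly $o(1)$-close to $\hat u_j$. Let $e\in T_xY$ be a unit vector.
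Differentiating the equation of the center of mass gives
$|db_j(e)|\le\int\p_ek_j(x,y)\,h(y)\,dy$, where $h$ is the component of
$\log_{b_j(x)}\circ\,\hat u_j$ along some unit vector.

On the $r_j$-ball about $x$ the function $h$ is within $\e_j$ of a $1$-Lipschitz function
$h_1$. Replacing $h$ by $h_1$ changes the integral by $O(\e_j/r_j)$. Let $\hat e$ be the
infinitesimal transvection of $Y$ with value $e$ at $x$. Invariance of $k_j$ gives
$\int\p_ek_j\,h_1=\int k_j\,dh_1(\hat e)\le 1+o(1)$. So $b_j$ is $(1+o(1))$-Lipschitz, and
$\mathcal E(b_j)\to m$. By Lemma~\ref{lem: asym} the sequence $b_j$ is asymptotically
isometric, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rank}]
If $\G$ fixes no point at infinity, the heat flow stays bounded and subconverges to a
harmonic map. By \eqref{eq: MSY} this map is a totally geodesic homothetic embedding. Then
$V$ is the normal bundle of $M$, and all three assertions hold.

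Otherwise $\G$, having finite abelianization, preserves a Busemann function. So $V$ is
$C^1$ diffeomorphic to $\R\times W$, where $W$ is the quotient of a horosphere.
Lemmas~\ref{lem: asym} and~\ref{lem: bary} give a $C^1$ immersion $M\to W$ inducing the
given isomorphism of fundamental groups. If $\dim W=m$, it is a covering, and hence a $C^1$
diffeomorphism. If the curvature is bounded below, use the sequence of
Lemma~\ref{lem: far} and take $R=C+1$ in Lemma~\ref{lem: bary}. Then $w_i$ is injective for
large $i$. Approximation by smooth maps completes the proof.
\end{proof}

\section{Metrics with rapidly shrinking fibers}\label{sec: shrink}

We shall use the formula
\begin{equation}\label{eq: conf}
e^{2\psi}K_{e^{2\psi}g}(\Pi)=K_g(\Pi)-\tr_\Pi\Hess\psi-|\nabla^\perp\psi|^2,
\end{equation}
where $\nabla^\perp\psi$ is the component of the gradient normal to the plane $\Pi$. It
shows that a convex $\psi$ preserves negative curvature.

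Let $(Z,g_Z)$ be a manifold of $K\le -1$, and let $u$ now denote a function on $Z$. All
asymptotic notation refers to $u\to-\infty$ and is uniform, and $c$ denotes positive
constants. Set
\[
f=e^u,\qquad p=|\nabla u|,\qquad P=f^{-1}\Hess f=\Hess u+du^2,
\]
and assume that
\begin{equation}\label{eq: base}
p\to\infty,\qquad fp\to 0,\qquad P\ge c\,(p\,g_Z+du^2).
\end{equation}
Passing to $\bar g=e^{2f}g_Z$ replaces $P$ by $P-2f\,du^2+fp^2g_Z=(1+o(1))P$. So
\eqref{eq: base} persists, and in the rest of this section $p$ and $P$ refer to $\bar g$.
By \eqref{eq: conf},
\begin{equation}\label{eq: Kbase}
K_{\bar g}(\Pi)\le-(1-o(1))(1+f\tr_\Pi P).
\end{equation}

We consider metrics which, on open subsets of $Z\times\R^l$ with $\zeta\in\R^l$, have the
form
\begin{equation}\label{eq: metric}
g=\bar g+f^2\,G(d\zeta+a,\,d\zeta+a),\qquad a=\textstyle\sum_j a_j\,dx^j.
\end{equation}
Here the $x^j$ are finitely many functions on an open subset of $Z$. The positive definite
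matrix $G$ and the vectors $a_j\in\R^l$ are functions of $(u,x,\zeta)$. The projection to
$(Z,\bar g)$ is a Riemannian submersion. Let $\mathcal P$ be the direct sum of $P$ on the
horizontal space and $p^2g$ on the vertical space.

\begin{lem}\label{lem: curv}
There is an absolute constant $C_0$ with the following property. Suppose $G$ and $G^{-1}$
are bounded. Suppose a function $Q\ge 1$ with $Q^{C_0}(f+p^{-1})\to 0$ bounds $|dx^j|$,
$|\Hess x^j|$, and the partial derivatives of $G$ and $a_j$ of orders $0$, $1$, $2$. Assume
one of the following:
\begin{enumerate}
\item[(I)] $(fp)^{-1}\le Q$, and $(fp)^{-j}\p_u^i\p_\zeta^jG\to 0$ for $1\le i+j\le 2$;
\item[(II)] $G$ is independent of $u$, and defines metrics of $K\le-c$ on the fibers.
\end{enumerate}
Then for $u\ll 0$:
\begin{enumerate}
\item $K_g\le-\frac12$.
\item $f^{-1}\Hess_gf=(1+o(1))\mathcal P$.
\item In case \textup{(I)}, let $h(x,\zeta)$ have first and second partial derivatives
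bounded by $Q$, and let $(fp)^{-j}\p^j_\zeta h\to 0$ for $j=1,2$. Then $\{u\le h\}$ has
strictly convex boundary.
\end{enumerate}
If $G=I$ and $a=0$, then \textup{(1)} and \textup{(2)} follow from \eqref{eq: base} alone,
and $f^{-1}\Hess_gf=\mathcal P$.
\end{lem}

\begin{proof}
Set $\nu=p$ in case (I) and $\nu=1/f$ in case (II), so that $p\le\nu$ and $1/f\le Q\nu$.
The symbol $\lesssim$ denotes an inequality of norms up to a constant times a power of $Q$
with an absolute exponent. We choose $C_0$ so that these powers, multiplied by $p^{-1/2}$
or by $f^{1/2}$, tend to zero.

Let $U,U',U''$ be unit vertical vectors. Let $X,X',X''$ be horizontal lifts of vector
fields that are parallel at the point considered. Put
\[
|X|_P=P(X,X)^{1/2},\qquad |X,X'|=|X|_P|X'|+|X||X'|_P.
\]
By \eqref{eq: base} we have $du(X)=O(|X|_P)$, $|X|=O(p^{-1/2}|X|_P)$ and
$\Hess u(X,X')=O(|X|_P|X'|_P)$. In particular, a term $\lesssim|X,X'|$ is
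$o(|X|_P|X'|_P)$.

Let $S_X$ be the shape operator of the fibers, and let $A(X,X')$ be half the vertical part
of $[X,X']$. On vertical tensors whose coefficients are functions of $(u,x,\zeta)$, the Lie
derivative along $X$ is
\[
\mathcal L_X=du(X)\,\p_u+\textstyle\sum_j dx^j(X)\,(\p_{x^j}-\mathcal L_{a_j}).
\]
Therefore
\[
S_X=du(X)(I+s_0)+\textstyle\sum_j dx^j(X)\,s_j,\qquad
A=-\tfrac12\,du\wedge\p_ua+\sum_{i<j}A_{ij}\,dx^i\wedge dx^j.
\]
Here $s_0=\frac12G^{-1}\p_uG$ and $\p_us_0$ are $o(1)$. The coefficients of $s_j$ and
$A_{ij}$ in the frame $\p_\zeta$, and their first derivatives, are $\lesssim 1$. The vectors
$\p_\zeta$ have length comparable to $f$, so $A\lesssim fp\lesssim 1$.

Let $D$ be the connection induced on the horizontal and vertical bundles. On vertical
vectors $D_X=\mathcal L_X+S_X$, and $D_U$ is the Levi-Civita connection of $G$. The term
$D_UX$ is given by $A$. Differentiating the formulas above, we get
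\begin{align*}
(D_XS)_{X'}+S_XS_{X'}&=P(X,X')I+o(|X|_P|X'|_P),\\
[S_X,S_{X'}],\ \ (D_UA)(X,X')&\lesssim|X,X'|,\\
(D_US)_X&=o(\nu|X|_P),\\
(D_{X''}A)(X,X'),\ \ S_{X''}A(X,X')&\lesssim f\,|X,X'|\,|X''|_P,\\
S_XA(X',X'')-S_{X'}A(X,X'')&\lesssim f\,|X,X'|\,|X''|_P.
\end{align*}
In the third line $D_Us_0=o(p)$ in case (I), $s_0=0$ in case (II), and the other terms are
$\lesssim(f^{-1}+p)|X|$. In the last line the two terms containing $du(X)\,du(X')$ cancel.

Substitute these estimates into O'Neill's formulas~\cite[Theorem 9.28]{Bes}. Their remaining
mixed terms are quadratic in $A$, and so are $\lesssim|X||X'|$. With the convention that
$R(X,U,X,U)$ is a sectional curvature, we obtain
\begin{align*}
R(X,U,X',U')&=-P(X,X')\langle U,U'\rangle+o(|X|_P|X'|_P),\\
R(X,X',U,U')&=o(|X|_P|X'|_P),\\
R(X,U,U',U'')&=o(\nu|X|_P),\\
R(X,X',X'',U)&=o(f^{1/2}|X,X'|\,|X''|_P).
\end{align*}
Horizontal planes satisfy \eqref{eq: Kbase}. By the Gauss equation, the curvature of a
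vertical plane is its intrinsic curvature minus $(1+o(1))p^2$. This is at most $-c\nu^2$ in
both cases.

Choose an orthonormal horizontal basis $e_i$ that diagonalizes $P$, with eigenvalues $P_i$,
and an orthonormal vertical basis $e_a$. For a unit decomposable bivector $\sigma$ put
\[
\alpha^2=\sum_{i<j}\big(1+f(P_i+P_j)\big)\sigma_{ij}^2,\qquad
\beta^2=\sum_{i,a}P_i\,\sigma_{ia}^2,\qquad
\gamma^2=c\nu^2\sum_{a<b}\sigma_{ab}^2.
\]
The purely horizontal and purely vertical parts of $\sigma$ are decomposable. They
contribute at most $-(1-o(1))\alpha^2-\gamma^2$ to $K_g(\sigma)$. The four mixed terms
contribute $-(1+o(1))\beta^2$, $o(\beta^2)$, $o(\beta\gamma)$ and $o(\alpha\beta)$,
respectively. For the second of these we use the Pl\"ucker relation
$\sigma_{ij}\sigma_{ab}=\sigma_{ia}\sigma_{jb}-\sigma_{ib}\sigma_{ja}$. Hence
\[
K_g(\sigma)\le-(1-o(1))(\alpha^2+\beta^2+\gamma^2),
\]
which proves (1).

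Assertion (2) follows from
\begin{align*}
\Hess_gu(U,U)&=\langle S_{\nabla u}U,U\rangle=(1+o(1))p^2,\\
\Hess_gu(X,U)&=\langle A(X,\nabla u),U\rangle\lesssim p|X|.
\end{align*}

In (3) we have $dh(X)\lesssim|X|$ and $dh(U)=o(p)$. Moreover,
\begin{align*}
\Hess_gh(X,X')&=XX'h-A(X,X')h\lesssim|X,X'|,\\
\Hess_gh(U,X)&=UXh-(S_XU)h-(D_UX)h=o(p|X|_P).
\end{align*}
The value $\Hess_gh(U,U')$ is the Hessian along the fiber, which is $o(p^2)$, plus a term
$\lesssim p$. So $dh^2$ and $\Hess_gh$ are $o(\mathcal P)$. On the kernel of $du-dh$ we get
\[
\Hess_g(u-h)=(1+o(1))\mathcal P-dh^2-\Hess_gh>0.
\]

Finally, if $G=I$ and $a=0$, then $g$ is a warped product with flat fibers. In that case
$S_X=du(X)I$ and $A=0$, so the mixed curvatures and the Hessian have no error terms.
\end{proof}

The next lemma makes such metrics complete; compare~\cite{PV} for extensions across a compact
convex boundary.

\begin{lem}\label{lem: complete}
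Let $(\Omega,g)$ be a manifold of $K\le-\frac12$ whose boundary is empty or strictly convex.
Let $f>0$ be a convex function without critical points such that $\{f\le f_0\}$ is complete
and $\{f_0/2\le f\le f_0\}$ is compact. Then $\{f<f_0\}\cap\Int\Omega$ admits a complete
metric of $K<0$. If $\p\Omega$ is empty, then $(f_0-f)^{-2}g$ is such a metric, and its
curvature is bounded above by a negative constant.
\end{lem}

\begin{proof}
The function $\psi_0=-\log(f_0-f)$ is convex. By \eqref{eq: conf} the curvature of
$e^{2\psi_0}g$ is at most $-\frac12(f_0-f)^2-|\nabla f|^2$. This settles the case of empty
boundary.

Let $b\in\p\Omega$, and let $\delta$ be the distance to $\p\Omega$. Near $b$ the function
$s=\delta-\delta^2$ is strictly concave. For $0<\e'\ll\e\ll 1$ the function
$\e'-s-\e\,d^2(b,\cdot)$ is convex near $b$, and is negative outside a much smaller
neighborhood of $b$. Compose it with a smooth nondecreasing convex function that vanishes
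exactly on $(-\infty,0]$, and call the result $h$. Then
\[
\Hess\frac{h^2}{s}=\frac2s\Big(dh-\frac hs\,ds\Big)^2+\frac{2h}{s}\Hess h
-\frac{h^2}{s^2}\Hess s\ge 0.
\]
So $h^2/s$, extended by zero, is a nonnegative convex function on $\Int\Omega$. It is
supported arbitrarily close to $b$, and is at least $c/\delta$ near $b$. Let $\psi$ be a
locally finite sum of such functions that has a lower bound of this kind near every boundary
point. Then $e^{2(\psi+\psi_0)}g$ is complete, and has $K<0$ by \eqref{eq: conf}.
\end{proof}

\section{Ends with exotic cross-sections}\label{sec: exotic}

Fix $d\ge 1$ and $k\ge 0$. Let $\varphi_s$, $s\in[-1,1]$, be a smooth family of
diffeomorphisms of $D^d\times D^k$. Assume that $\varphi_s$ is the identity near
$\p D^d\times D^k$, and is the identity everywhere for $s$ near $\pm1$. Embed
$[-1,1]\times D^d$ in $T^{d+1}$. The map $(s,\zeta)\mapsto(s,\varphi_s(\zeta))$ extends by
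the identity to a diffeomorphism of $T^{d+1}\times D^k$. Let $W_\varphi$ be its mapping
torus. The following theorem is proved in Section~\ref{sec: proof}.

\begin{thm}\label{thm: tori}
The manifold $\R\times\Int W_\varphi$ admits a complete metric of $K<0$. If $k=0$, the metric
can be chosen so that $K\le-1$ and one end has finite volume.
\end{thm}

We apply it using Cerf's theorem~\cite{Cer}, by which the group of pseudoisotopies of a
compact simply-connected manifold $F$ of dimension $\ge 5$ is connected. Consequently, every
diffeomorphism of $[-1,1]\times F$ that is the identity near the boundary is isotopic,
relative to the boundary, to one that preserves the first coordinate. We write $\Diff_\p$ for
the group of diffeomorphisms equal to the identity near the boundary. For $m\ge 6$ the group
$\pi_0\Diff_\p(D^{m-1})$ is the finite group $\Theta_m$ of homotopy spheres.

\begin{cor}\label{cor: tori}
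Parts \textup{(1)} and \textup{(3)} of Theorem~\textup{\ref{thm: exotic}} hold.
\end{cor}

\begin{proof}
(1) By Cerf's theorem $\Sigma$ is represented by a loop $\varphi_s$ in $\Diff_\p(D^{m-2})$.
For $d=m-2$ and $k=0$ we get $W_\varphi=T^m\#\Sigma$.

(3) Choose $\alpha\in\pi_m(G/O)$ of infinite order. The underlying vector bundle over $S^m$
has $p_{m/4}\ne 0$. Pull $\alpha$ back to a normal invariant of $D^m\times S^2$ relative to
the boundary. On such normal invariants the surgery obstruction is a homomorphism to
$L_{m+2}(1)=\Z_2$. Hence $2\alpha$ is realized by a homotopy equivalence $F\to D^m\times S^2$
which is a diffeomorphism on the boundary~\cite{Wal}.

By the h-cobordism theorem, $F$ is obtained from $D^m\times S^2$ by cutting along
$D^{m-1}\times S^2$ and regluing by some $\psi\in\Diff_\p(D^{m-1}\times S^2)$. For $j\ge 1$
extend $\psi^j$ by the identity to $T^{m-1}\times S^2$. Its mapping torus is homotopy
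equivalent to $T^m\times S^2$, with normal invariant pulled back from $2j\alpha$. So its
rational class $p_{m/4}$ is nonzero.

By Cerf's theorem we may assume that $\psi$ comes from a loop in
$\Diff_\p(D^{m-2}\times S^2)$. The obstruction to extending such a loop to a family
$\varphi_s$ on $D^{m-2}\times D^3$ is a homomorphism to the finite group
$\pi_0\Diff_\p(D^{m+1})$. Thus some power of the loop extends, and then
$p_{m/4}(\p W_\varphi)\ne 0$ rationally.

Let $N=D^{q-3}\times W_\varphi$, with corners rounded. Since
$\pi_1(\p W_\varphi)=\pi_1(W_\varphi)=\Z^m$, we have $\pi_1(\p N)=\Z^m$. The manifold
$\p W_\varphi$ lies in $\p N$ with trivial normal bundle, so $p_{m/4}$ is rationally nonzero
on $\p N$ and on $N$. Theorem~\ref{thm: tori}, followed by $q-4$ warped products
$dt^2+e^{2t}g$, gives a complete metric of $K<0$ on $\Int N$. The last two assertions hold
because $p_{m/4}$ vanishes for vector bundles of rank $q<m/2$, and rational Pontryagin classes
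are topological invariants by Novikov's theorem.
\end{proof}

For products of hyperbolic spaces it suffices to perform the construction of Farrell and
Jones~\cite{FJ89} along the leaves of a foliation.

\begin{thm}\label{thm: product}
Part \textup{(2)} of Theorem~\textup{\ref{thm: exotic}} holds.
\end{thm}

\begin{proof}
Let $M$ be the quotient of $\mathbf H^9\times\mathbf H^9$ by a torsion-free irreducible
cocompact lattice $\G$ in $SO_0(9,1)^2$. A finite cover of $M$ admits a tangential map to
$S^9\times S^9$~\cite{Ok1}, so we may assume that $M$ is stably parallelizable. Then for every
exotic sphere $\Sigma$ the smooth structures $M\#\Sigma$ and $M$ are not concordant, and
therefore not diffeomorphic; see~\cite{FJ89} and~\cite[\S 3]{Ok2}.

By Crowley and Schick~\cite[Theorem 1.1]{CS}, some exotic $\Sigma^{18}$ comes from
$\pi_9\Diff_\p(D^8)$. Represent it by diffeomorphisms $\psi_x$ of $S^8$, $x\in D^9$, which are
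supported in a disk and equal the identity for $x$ near $\p D^9$. Let $h_{x,s}$, $s\in[1,2]$,
interpolate by convex combinations from the round metric $h$ to $\psi_x^*h$, and be constant
in $s$ near the endpoints. For large $R$ all the metrics
\begin{equation}\label{eq: FJ}
dr^2+\sinh^2r\;h_{x,\,r/R},\qquad R\le r\le 2R,
\end{equation}
have $K\le-\frac12$, because their curvatures tend uniformly to $-1$ as $R\to\infty$;
compare~\cite{FJ89}.

By irreducibility $\G$ acts faithfully on the first factor, so some point $x_0$ of it has
trivial stabilizer. Hence the product of a small ball about $x_0$, which we identify with
$D^9$, and a ball of radius $3R$ in the second factor embeds in $M$. Cut along $r=2R$ and
reglue by $\psi_x$. The result is $B=M\#\Sigma$. It carries a transversely hyperbolic
foliation, and \eqref{eq: FJ} gives metrics $G$ of $K\le-\frac12$ on the leaves.

Let $Z=\R\times\mathbf H^9$ with $g_Z=dt^2+e^{2t}g_{\mathbf H^9}$, and let $u=-e^{t^2}$ for
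$t\le-1$. Then $p=2|t|e^{t^2}$ and $P=(u''+p^2)\,dt^2+p\,(g_Z-dt^2)$, so \eqref{eq: base}
holds. Any distribution on $B$ complementary to the leaves determines a metric on
$(-\infty,-1)\times B$, which has the form \eqref{eq: metric} in each of finitely many
foliated charts. Case (II) of Lemma~\ref{lem: curv} applies, with $Q$ a multiple of $e^{-2t}$.
The end $t\to-\infty$ is complete and has finite volume. Now apply Lemma~\ref{lem: complete}
and rescale.
\end{proof}

\section{Proof of Theorem~\ref{thm: tori}}\label{sec: proof}

We first describe the idea. We foliate $T^{d+1}$ by irrational hyperplanes, so that $\varphi$
can be spread over very large balls in the leaves. Case (I) of Lemma~\ref{lem: curv} then
allows us to insert $\varphi$ wherever $|\nabla f|$ is at least a small power of $f$. If that
inequality held everywhere, $f$ would reach zero in finite time and the end would be
incomplete. We therefore arrange for it to hold along a strip that spirals down the cusp, and
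gain the length needed for completeness away from the strip.

\begin{proof}[Proof of Theorem~\ref{thm: tori}]
Let $\eta\in(0,\frac1{10})$ be a small number, to be fixed in Step 2 in terms of $d$ alone.
Choose $L>3$ with $e^{1-L/3}\le\eta$.

\emph{Step 1: the function $f$.} Let $Z$ have coordinates $t,x\in\R$ and $y\in\R/2L\Z$, and
the hyperbolic metric
\[
g_Z=dt^2+\omega,\qquad\omega=e^{2t}(dx^2+dy^2).
\]
Fix a smooth $\psi\colon\R/2L\Z\to[0,1]$ which equals $0$ on $[-L/3,L/3]$ and $1$ on
$[2L/3,4L/3]$. Set $\psi_j=\psi$ for even $j$ and $\psi_j=1-\psi$ for odd $j$. Then
$\psi_j(y)=0$ for $|y-jL|\le L/3$. Also $(\psi'_j)^2=O(\psi_j)$, as holds for any nonnegative
smooth function on a circle.

Fix a smooth nonincreasing convex function $\lambda$ on $[0,\infty)$ with $\lambda(0)=1$ and
$\lambda=0$ on $[1,\infty)$. Put $\rho_j=\exp(-e^{jL})$ and $b_{2i}=b_{2i+1}=\frac1{4i}$. For
$\rho>0$ define
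\[
T(\rho,y)=\rho-\sum_{j\ge 2}b_j\,\psi_j(y)\,\lambda(\rho/\rho_j).
\]
The sum is locally finite, $T_\rho\ge 1$, and $T_{\rho\rho}\le 0$.

Define $J$ by $\rho_{J+1}\le\rho<\rho_J$. Only the terms with $j\le J$ are nonzero, and
$\sum_{j\le J}b_j\,\rho/\rho_j=O(1/J)$. Since $\psi_{2i}+\psi_{2i+1}=1$, it follows that
\begin{equation}\label{eq: T}
T=-\tfrac14\log J+O(1),\qquad T_y,\ T_{yy},\ \rho T_\rho=O(1/J).
\end{equation}
Write $\mu_j=b_j|\lambda'(\rho/\rho_j)|/\rho_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: mixed}
T_{\rho y}^2\le\Big(\sum\mu_j(\psi_j')^2\Big)\Big(\sum\mu_j\Big)
=O\Big(\frac{T_\rho}{J\rho}\Big).
\end{equation}
As $T\to-\infty$ when $\rho\to 0$, the equation $t=T(\rho,y)$ defines a smooth function $\rho$
on $Z$. Set $f=\rho^{1+\eta}$ and $u=\log f$.

We verify \eqref{eq: base}. Since $\Hess t=\omega$ and $\Hess y=-2\,dt\,dy$, differentiating
$t=T(\rho,y)$ twice gives
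\[
T_\rho\Hess\rho=\omega-T_{\rho\rho}\,d\rho^2+2(T_yT_\rho-T_{\rho y})\,d\rho\,dy
+(2T_y^2-T_{yy})\,dy^2.
\]
By \eqref{eq: T} we have $dy^2\le O(J^{1/2})\,\omega$, so the last term is $o(\omega)$. By
\eqref{eq: T} and \eqref{eq: mixed}, the square of $T_yT_\rho-T_{\rho y}$ is
$O(T_\rho/(J\rho))$. So the mixed term is $O(J^{-1/4})(\omega+T_\rho\,d\rho^2/\rho)$. Hence
\[
P=(1+\eta)\Big(\frac{\Hess\rho}{\rho}+\eta\,\frac{d\rho^2}{\rho^2}\Big)
\ge(1-o(1))\Big(\frac{\omega}{\rho T_\rho}+\eta\,\frac{d\rho^2}{\rho^2}\Big).
\]
From $T_\rho\,d\rho=dt-T_y\,dy$ we get $p=(1+\eta+o(1))/(\rho T_\rho)$ and
$g_Z=O(\omega+p^{-2}du^2)$. Thus $p\ge cJ$, $fp=O(\rho^\eta)$ and $P\ge c\,(p\,g_Z+du^2)$.
This proves \eqref{eq: base}.

Use $(u,y)$ as coordinates on the half-cylinder $\mathcal C=\{x=0,\ u\ll 0\}$. On its
universal cover put $v=|u|e^{-y}$. The strip $\{\frac12\le v\le 2\}$ projects injectively onto
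a spiral $\mathcal S\subset\mathcal C$, which meets each circle $\{u=\mathrm{const}\}$ in one
arc. We regard $y$ and $v$ as real functions on $\mathcal S$. We claim that
\begin{equation}\label{eq: slope}
fp\ge c\,f^{2\eta}\quad\text{on }\mathcal S.
\end{equation}
Let $s=\log\log(1/\rho)$, so that $|y-s|\le 1$ on $\mathcal S$. If the $j$th term contributes
to $T_\rho$, then $jL<s$ and $\psi_j(y)\ne 0$. This forces $y>jL+L/3$. Hence $jL<s+1-L/3$,
which gives $1/\rho_j\le\rho^{-\eta}$. The numbers $1/\rho_j$ grow at least geometrically, so
$T_\rho=O(\rho^{-\eta})$. Therefore $fp\ge c\rho^{2\eta}\ge cf^{2\eta}$.

\emph{Step 2: inserting $\varphi$.} Write $\zeta=(\theta,w)\in\R^d\times\R^k$. Deform
$\varphi_s$ to be a product on a collar of $D^d\times\p D^k$. Extend it radially in $w$ and by
the identity in $\theta$, and rescale $w$. We obtain diffeomorphisms $\varphi_s$ of
$\R^d\times\R^k$ which preserve $|w|$ where $|w|\ge\frac1{10}$. Set $\varphi_s=\mathrm{id}$ for
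$|s|\ge 1$.

Choose a lattice $\Lambda\subset\R\times\R^d$ all of whose nonzero vectors $(x,\theta)$ satisfy
$|x||\theta|^d>2^{d+1}$. A dilate of the ring of integers of a totally real field of degree
$d+1$ has this property. For every $R>0$ the box $\{|x|\le R^{-d},\ |\theta|\le R\}$ then
embeds in $T^{d+1}=\R^{d+1}/\Lambda$. On $\mathcal S$ put
\[
\kappa=5\eta,\qquad R=\exp(\kappa e^y)=f^{-\kappa/v},\qquad
\Theta(x,y,\zeta)=R\,\varphi_{R^dx}(\zeta/R).
\]
Note that $R$ depends on $y$ and not on $u$. The map $(x,\zeta)\mapsto(x,\Theta)$ extends by
the identity to a diffeomorphism $\Phi_y$ of $T^{d+1}\times\R^k$.

Take the trivial bundles with fiber $T^{d+1}\times\R^k$ over the band $\{0.9<v<1.1\}$ and over
$\mathcal C-\{0.95\le v\le 1.05\}$. Glue the first to the second by the identity where
$v<0.95$, and by $\Phi_y$ where $v>1.05$. Call the result $V_0$. Over each circle
$\{u=\mathrm{const}\}$ it is diffeomorphic to $\Int W_\varphi$.

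On the second piece use the warped product $g=\bar g+f^2|d\zeta|^2$. It descends to the
quotient by $\Lambda$ because $f$ does not depend on $x$. On the first piece use
\eqref{eq: metric} with $(x^1,x^2)=(x,y)$ and
\[
G=(1-\chi)I+\chi\,\Theta_\zeta^{\mathsf T}\Theta_\zeta,\qquad
a=\chi\,\Theta_\zeta^{-1}(\Theta_x\,dx+\Theta_y\,dy).
\]
Here $\chi=\chi(v)\in[0,1]$ equals $0$ for $v\le 0.95$ and $1$ for $v\ge 1.05$. Where $\chi=1$
this metric is $\bar g+f^2|d\Theta|^2$, so the two definitions agree on the overlaps.

We check case (I) of Lemma~\ref{lem: curv} on the part $\{|w|\le 3R\}$ of the first piece.
There $G^{\pm1}$ is bounded. The matrix $G$ depends on $u$ only through $\chi$, so
\[
\p_u^i\p_\zeta^jG=O(|u|^{-i}R^{-j}).
\]
On the band $R\ge f^{-4\eta}$, so $fpR\to\infty$ by \eqref{eq: slope}. This gives the limits
required in (I). The derivatives of $G$ and $a$ of order $\le 2$ are bounded by powers of $R$
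and $|u|$, with exponents that depend only on $d$. The differentials and Hessians of $x$ and
$y$ are $O(J^{1/4})$, and $J=O(\log|u|)$. On $\mathcal S$ we have $R\le f^{-10\eta}$. So we may
take $Q=f^{-C_1\eta}$, where $C_1$ depends only on $d$.

Fix $\eta$ so that $(C_0C_1+2)\eta<1$. Then $Q^{C_0}(f+p^{-1})\to 0$ on $\mathcal S$ by
\eqref{eq: slope}. By Lemma~\ref{lem: curv}, for $u\ll 0$ we have $K_g\le-\frac12$ and $f$ is
convex, both on this part of the first piece and on all of the second piece.

Suppose $k=0$. Then $V_0$ is diffeomorphic to $\R\times W_\varphi$. For $u_0\ll 0$ the function
$t$ is proper and $1$-Lipschitz on $\{u\le u_0\}$, so this set is complete. Its volume is
finite, because the volume form is at most a constant times $e^{2t}\,dt\,dx\,dy\,d\theta$.
Lemma~\ref{lem: complete} and a rescaling finish the proof in this case.

\emph{Step 3: a convex boundary when $k>0$.} Let $\Omega\subset V_0$ be given by
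$\log|w|\le\ell(u,y)$, where $\ell=\kappa|u|$ outside $\mathcal S$. To define $\ell$ on
$\mathcal S$ we use two smooth functions. Let $\sigma$ be nondecreasing, with $\sigma=-1$ on
$(-\infty,-1]$ and $\sigma=1$ on $[1,\infty)$. Let $\beta$ take values in $[0,0.1]$, be
supported in $(0.6,1.4)$, equal $0.1$ near $1$, and satisfy $|\beta'|<1$. Define $\ell$ by
\begin{equation}\label{eq: ell}
v=\frac{\ell}{\log R}+\beta\Big(\frac{\ell}{\log R}\Big)\,\sigma(\ell-\log R).
\end{equation}
The right side has positive derivative in $\ell$, so $\ell$ is smooth. Near $\p\mathcal S$ we
get $\ell=v\log R=\kappa|u|$, as required.

On the band $\{0.9<v<1.1\}$ we have $|\ell-\log R|\le 1$ for $u\ll 0$. Over the band,
therefore, $\p\Omega$ lies where $\Phi_y$ preserves $|w|$, and $\Omega\subset\{|w|\le 3R\}$.
So $\Omega$ is well defined, its level sets of $u$ are diffeomorphic to $W_\varphi$, and the
conclusions of Step 2 hold on $\Omega$.

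It remains to show that $\p\Omega$ is strictly convex. Over $\mathcal S$ the set $\Omega$ is
$\{u\le h(y,w)\}$ near its boundary, where $h$ is $-e^y$ times the right side of
\eqref{eq: ell} evaluated at $\ell=\log|w|$. Along $\p\Omega$ the first and second derivatives
of $h$ are bounded by a power of $|u|$, and $\p_w^jh=O(|u|\,|w|^{-j})$ for $j=1,2$. Also
$\ell/\log R\ge v-0.1\ge 0.8v$, so $|w|\ge f^{-4\eta}$. By \eqref{eq: slope},
Lemma~\ref{lem: curv}(3) applies over all of $\mathcal S$.

Outside $\mathcal S$ the metric is a warped product and $\Omega=\{r+\kappa u\le 0\}$, where
$r=\log|w|$. The Euclidean Hessian of $r$ is at least $-dr^2$, so
$\Hess_gr\ge-dr^2-2\,du\,dr$. On vectors tangent to $\p\Omega$ we have $dr=-\kappa\,du$, and
hence
\[
\Hess_g(r+\kappa u)\ge(2\kappa-\kappa^2)\,du^2+\kappa(\mathcal P-du^2)\ge\kappa\,\mathcal P>0.
\]

As before, $t$ is proper and $1$-Lipschitz on $\Omega\cap\{u\le u_0\}$.
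Lemma~\ref{lem: complete} gives a complete metric of $K<0$ on $\{u<u_0\}\cap\Int\Omega$, which
is diffeomorphic to $\R\times\Int W_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: exotic}]
Corollaries~\ref{cor: homotopy} and~\ref{cor: rank} give the first theorem.
Corollary~\ref{cor: tori} and Theorem~\ref{thm: product} give the second.
\end{proof}

\end{document}
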